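\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{egg}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CK}{\mathrm{CK}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Cobordism as a degeneration of $K$-theory]{Exceptional isomorphisms and algebraic cobordism as a degeneration of $K$-theory}
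\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety in characteristic zero with finitely generated Chow groups. We prove that $\Omega^*(X)\simeq \CH^*(X)\otimes_\ZZ\Omega^*(\pt)$ as $\Omega^*(\pt)$-algebras if and only if the $K$-ring of $X$ is isomorphic to its Chow ring, and that this condition can be tested modulo one explicit integer. This characterizes a class of varieties that Gandhi and Partida proposed to study, and it extends their isomorphism for matroids to every such variety with an exceptional isomorphism. The proof rests on a converse to the Conner--Floyd theorem, which exhibits algebraic cobordism as a degeneration of $K$-theory with coefficients. We also give a closed formula for the push-forward in cobordism from a wonderful variety to a point. It yields a cobordism class and a Poincar\'e pairing for every loopless matroid.
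\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth quasi-projective variety over a field of characteristic zero. The Chern character identifies its Grothendieck ring $K^0(X)$ with its Chow ring $\CH^*(X)$ after tensoring with $\QQ$. Over the integers the two rings are usually different, and a ring isomorphism between them is called \emph{exceptional}. Berget--Eur--Spink--Tseng found one for the permutohedral variety and used it to connect the $K$-theory of matroids with their Hodge theory \cite{BEST}. Larson--Li--Payne--Proudfoot then found exceptional isomorphisms for wonderful varieties, for the toric variety $X_M$ of the Bergman fan of any loopless matroid $M$, and for $\overline{\mathcal M}_{0,n}$ \cite{LLPP}. Eur--Fink--Larson--Spink did the same for the type $B$ permutohedral variety \cite{EFLS}.

Both rings are specializations of the algebraic cobordism ring $\Omega^*(X)$ of Levine and Morel \cite{LM}. This is an algebra over the Lazard ring $\LL^*=\Omega^*(\pt)$, a polynomial ring in infinitely many variables. One may therefore regard $\Omega^*(X)$ as a family of rings over an infinite-dimensional affine space, with $\CH^*(X)$ and $K^0(X)$ as two of its members.

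In recent work \cite{GP}, Gandhi and Partida proved that this entire family is constant for $X_M$ and for wonderful varieties:
\begin{equation}\label{eq:constant}
\Omega^*(X)\simeq \CH^*(X)\otimes_\ZZ\LL^*\quad\text{as $\LL^*$-algebras.}
\end{equation}
They observed that \eqref{eq:constant} implies the existence of an exceptional isomorphism, so that it fails for a toric threefold found by Speyer. The other examples of \eqref{eq:constant} that they list are projective spaces, del Pezzo surfaces and complete flag varieties, and they asked for a systematic study of the varieties with this property. Our first result characterizes these varieties.

\begin{theo}[Theorem \ref{theo:criterion}]\label{theo:intro1}
Suppose that the Chow groups of $X$ are finitely generated. The following are equivalent.
\begin{enumerate}
\item There is an $\LL^*$-algebra isomorphism $\Omega^*(X)\simeq\CH^*(X)\otimes_\ZZ\LL^*$.
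\item There is a ring isomorphism $K^0(X)\simeq\CH^*(X)$.
\item The finite rings $K^0(X)/m$ and $\CH^*(X)/m$ are isomorphic, where $m$ is the integer of Definition \ref{defn:modulus}. It depends only on $\CH^*(X)$ and $\dim X$.
\end{enumerate}
\end{theo}

Thus an abstract isomorphism between two members of the family forces the whole family to be constant, and whether this happens is decided by a finite computation. The isomorphisms in (2) and (3) need not respect any filtration. In particular, the existence of \eqref{eq:constant} for matroids follows from \cite{LLPP}, and we obtain \eqref{eq:constant} for all the other varieties in the first paragraph (Corollary \ref{cor:examples}). Finite generation is needed only to make the isomorphism compatible with the topological filtration. An exceptional isomorphism which is compatible with it lifts to cobordism for \emph{every} $X$ (Theorem \ref{theo:lifting}).

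The reason behind Theorem \ref{theo:intro1} is a general relation between cobordism and $K$-theory. The Conner--Floyd theorem, in the form proved in \cite{LM}, obtains $K^0(X)$ as a specialization of $\Omega^*(X)$. Our second result goes in the opposite direction. Write $\Lambda_d=\LL^*/\LL^{<-d}$. Tensoring with $\Lambda_d$ does not change $\Omega^j(X)$ for $j\geq\dim X-d$.

\begin{theo}[Theorem \ref{theo:graded}]\label{theo:intro2}
For every $d\geq0$ there is a multiplicative filtration $\mathcal F$ of $K^0(X)\otimes_\ZZ\Lambda_d$ and a surjection of graded rings
\[\Omega^*(X)\otimes_{\LL^*}\Lambda_d\longrightarrow\gr_{\mathcal F}\big(K^0(X)\otimes_\ZZ\Lambda_d\big),\]
both natural in $X$. The surjection is an isomorphism if $\CH^*(X)$ is torsion-free.
\end{theo}

For $d=0$ this is Grothendieck's comparison of the Chow ring with the associated graded ring of $K^0(X)$. To prove it in general, we construct a formal group law with a parameter $\beta$ which is the universal law at $\beta=0$ and is isomorphic to a multiplicative law where $\beta$ is invertible. An exceptional isomorphism extends the resulting family of rings across $\beta=\infty$. Taking global sections then identifies the fiber at infinity with the fiber at zero.

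The closest classical result is the Hattori--Stong theorem \cite{Hattori,Stong}, which says that $K$-theory detects divisibility in $\LL^*$. Theorem \ref{theo:intro1} may be read as an analogue for ring structures; see Remark \ref{rmk:HS}. Our input from formal groups is the rigidity of the multiplicative group, due to Lubin and Tate \cite{LT}. Trivializing a family by an opposite filtration is a familiar device in Hodge theory \cite{Saito}. The passage from abstract to filtered isomorphisms adapts ideas of Miyata \cite{Miyata} and of Bate--Martin--R\"ohrle--Tange \cite[Theorem 3.3]{BMRT}.

Our last result settles the problem posed at the end of \cite{GP}, which asks for the push-forward from a wonderful variety $W_{\mathcal H}$ to a point and for its extension to all matroids. It was known from Cheng's formula for the tangent class \cite{Cheng} that $[W_{\mathcal H}\to\pt]$ depends only on the matroid \cite[Section 5.4]{GP}. For $\overline{\mathcal M}_{0,n}$, a recursion for the cobordism class is due to Ellis-Bloor \cite{EB}, and a presentation of the cobordism ring is due to Debnath and Zeng \cite{DZ}.

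\begin{theo}[Theorem \ref{theo:matroid}]\label{theo:intro3}
Let $M$ be a loopless matroid on $n$ elements, and let $y_k=-\sum_{|G|\geq k}x_G$ in $\CH^*(X_M)$. Under the isomorphism \eqref{eq:constant} of Gandhi and Partida, the map
\[a\longmapsto\deg_M\left(a\prod_{k=1}^{n-1}\frac{y_{k+1}-y_k}{y_{k+1}-_{F_U}y_k}\right)\]
defines a perfect $\LL^*$-valued pairing on $\Omega^*(X_M)$. If $M$ is the matroid of a complex arrangement $\mathcal H$, this map is the push-forward $\Omega^*(W_{\mathcal H})\to\Omega^*(\pt)$.
\end{theo}

Section \ref{sec:recollection} collects the background that we use. In Section \ref{sec:degeneration} we construct the degeneration and prove Theorem \ref{theo:intro2}. We prove Theorem \ref{theo:intro1} in Section \ref{sec:exceptional} and Theorem \ref{theo:intro3} in Section \ref{sec:matroid}.

\section{Recollection of formal group laws and oriented theories}\label{sec:recollection}

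We fix notation for formal group laws in Section \ref{sub:fgl} and for cobordism in Section \ref{sub:free}. Section \ref{sub:top} concerns the topological filtration. Throughout, $X$ is a smooth, irreducible, quasi-projective variety over a field of characteristic zero. Unlabelled tensor products are over $\ZZ$.

\subsection{Formal group laws}\label{sub:fgl}

Let $F_U(x,y)=\sum a_{i,j}x^iy^j$ be the universal formal group law over $\LL^*$, with $\deg a_{i,j}=1-i-j$. By Lazard's theorem \cite{Lazard}, we may fix generators
\[\LL^*=\ZZ[t_1,t_2,\ldots],\qquad\deg t_i=-i.\]
A formal group law $F$ over a ring $R$ is then the same as an arbitrary sequence of elements $t_i(F)\in R$. The element $t_i(F)$ depends only on the terms of $F$ of total degree at most $i+1$. When $R$ is graded, we call $F$ \textbf{graded} if $t_i(F)\in R^{-i}$ for all $i$. An example is $F_\beta=x+y-\beta xy$ over $\ZZ[\beta]$, where $\deg\beta=-1$.

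For a power series $\phi\in xR[[x]]$ whose linear coefficient is a unit, put
\[F^\phi(x,y)=\phi\big(F(\phi^{-1}(x),\phi^{-1}(y))\big).\]
We need the following case of the Lubin--Tate theorem, namely that a law of height one has no nontrivial deformations.

\begin{theo}[{\cite[Theorem 3.1]{LT}}]\label{theo:LT}
Let $p$ be a prime, and let $F$ be a formal group law over $\FF_p[\epsilon]/(\epsilon^2)$ which reduces to $x+y-xy$ modulo $\epsilon$. Then $F=(x+y-xy)^\psi$ for some $\psi\equiv x\pmod\epsilon$.
\end{theo}

\subsection{Free oriented cohomology theories}\label{sub:free}

A graded formal group law $F$ over $R$ defines an oriented cohomology theory $\mathrm h_F^*(X)=\Omega^*(X)\otimes_{\LL^*}R$.

\begin{theo}[{\cite[Theorems 1.2.6, 1.2.18 and 1.2.19]{LM}}]\label{theo:LM}
The theory $\Omega^*$ admits a unique morphism to every oriented cohomology theory. For the additive law over $\ZZ$ and the law $F_\beta$ over $\ZZ[\beta^{\pm1}]$, these morphisms induce isomorphisms
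\[\Omega^*(X)\otimes_{\LL^*}\ZZ\simeq\CH^*(X),\qquad\Omega^*(X)\otimes_{\LL^*}\ZZ[\beta^{\pm1}]\simeq K^0(X)[\beta^{\pm1}].\]
\end{theo}

Recall also that $\Omega^j(X)=0$ for $j>\dim X$. The next lemma is the standard change of orientation; see \cite[Section 7.4.2]{LM} and \cite[Section 6]{Vishik}.

\begin{lem}\label{lem:twist}
Let $F$ be a graded law over $R$, and let $\phi=x+\sum_{i\geq1}b_ix^{i+1}$ with $b_i\in R^{-i}$. There is an isomorphism of graded $R$-algebras $\mathrm h^*_{F^\phi}(X)\simeq\mathrm h^*_F(X)$. It commutes with pullbacks and with base change in $R$, and it is the identity when $\phi=x$.
\end{lem}

\begin{proof}
Twisting the push-forwards of $\mathrm h_F^*$ gives an oriented theory with the same rings and pullbacks, whose first Chern class is $\phi(c_1)$. Its formal group law is $F^\phi$, so it receives a unique $R$-linear morphism from $\mathrm h^*_{F^\phi}$. The series $\phi^{-1}$ gives a map in the other direction. Uniqueness shows that the two maps are inverse and gives the remaining assertions.
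\end{proof}

\subsection{The topological filtration}\label{sub:top}

Let $\Fil^j\subseteq K^0(X)$ be generated by the classes of coherent sheaves supported in codimension at least $j$. The rule $[Z]\mapsto[\mathcal O_Z]$ defines a surjection of graded rings
\[\gamma\colon\CH^*(X)\longrightarrow\gr K^0(X).\]
The Chern character is a ring isomorphism $K^0(X)_\QQ\to\CH^*(X)_\QQ$ which sends $[\mathcal O_Z]$ to $[Z]$ plus terms of higher codimension. In particular, $\ker\gamma$ is torsion. See \cite[Examples 15.1.5 and 15.2.16]{Fulton}.

Put $\CK^*(X)=\Omega^*(X)\otimes_{\LL^*}\ZZ[\beta]$. This is connective $K$-theory \cite{DL}. By Theorem \ref{theo:LM}, reducing it modulo $\beta$ gives $\CH^*(X)$, and inverting $\beta$ gives $K^0(X)[\beta^{\pm1}]$. We include a proof of the following known fact.

\begin{lem}\label{lem:connective}
The image of $\CK^j(X)$ in $K^0(X)[\beta^{\pm1}]$ is $\Fil^j\beta^{-j}$. If $\gamma$ is injective, then so is $\CK^*(X)\to K^0(X)[\beta^{\pm1}]$.
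\end{lem}

\begin{proof}
We use descending induction on $j$, the claims being trivial for $j>\dim X$. The group $\CK^j(X)$ is generated by $\beta\CK^{j+1}(X)$ and the classes $[\widetilde Z\to X]$ of resolutions of subvarieties $Z$ of codimension $j$. The image of $[\widetilde Z\to X]$ is congruent to $[\mathcal O_Z]\beta^{-j}$ modulo $\Fil^{j+1}\beta^{-j}$. This proves the first claim. It also shows that the induced map $\CK^j(X)/\beta\CK^{j+1}(X)\to\Fil^j/\Fil^{j+1}$ is $\gamma$, which proves the second.
\end{proof}

\section{Algebraic cobordism as a degeneration of $K$-theory}\label{sec:degeneration}

In Section \ref{sub:family} we degenerate the multiplicative law to the universal law. In Section \ref{sub:graded} we evaluate the resulting theory on $X$.

Fix $d\geq0$. Write $\Lambda=\Lambda_d$, and let $\mm=\Lambda^{<0}$. The ideal $\mm$ is nilpotent, and $\Lambda/\mm=\ZZ$.

\subsection{A family of formal group laws}\label{sub:family}

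Consider the polynomial ring $\ZZ[b_0,\ldots,b_d]$, with $\deg b_0=-1$ and $\deg b_i=-i$ for $i\geq1$. Define
\[\phi_b=x+b_1x^2+\cdots+b_dx^{d+1},\qquad G_b=(x+y-b_0xy)^{\phi_b}.\]
The law $G_b$ is graded, so $P_i(b)=t_i(G_b)$ is a homogeneous polynomial of degree $-i$. Put $P=(P_1,\ldots,P_d)$, $o=(1,0,\ldots,0)$, and $\alpha_i=P_i(o)\in\ZZ$.

\begin{lem}\label{lem:jacobian}
The Jacobian matrix of $P$ at $o$ is a surjection $J\colon\ZZ^{d+1}\to\ZZ^d$.
\end{lem}

\begin{proof}
It suffices to prove surjectivity modulo each prime $p$. Given $w\in\FF_p^d$, choose a deformation $F$ of $x+y-xy$ over $\FF_p[\epsilon]/(\epsilon^2)$ with $t_i(F)=\alpha_i+\epsilon w_i$ for $i\leq d$. By Theorem \ref{theo:LT}, we have $F=(x+y-xy)^\psi$ with $\psi\equiv x\pmod\epsilon$. Write $\psi(x)=\phi(cx)$, where $\phi$ has linear coefficient $1$. Then
\[F=(x+y-c^{-1}xy)^\phi.\]
Discarding the terms of $\phi$ of degree greater than $d+1$ does not change $t_1,\ldots,t_d$. Hence $P(o+\epsilon v)=P(o)+\epsilon w$ for some $v\in\FF_p^{d+1}$, which says that $Jv=w$.
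\end{proof}

\begin{prop}\label{prop:family}
There is a graded formal group law $F$ over $\Lambda[\beta]$ such that:
\begin{enumerate}
\item modulo $\beta$, the law $F$ is the image of $F_U$ over $\Lambda$;
\item over $\Lambda[\beta^{\pm1}]$, we have $F=G_b$ for homogeneous elements $b_0,\ldots,b_d$ of the above degrees, with $b_0\equiv\beta$ and $b_1\equiv\cdots\equiv b_d\equiv0$ modulo $\mm$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ be the degree zero part of $\Lambda[\beta^{\pm1}]$, and let $\mathfrak n$ be its nilpotent ideal $D\cap\mm[\beta^{\pm1}]$. Define $v\in D^d$ by $v_i=\alpha_i+t_i\beta^{-i}$. We first solve $P(c)=v$ with $c\in D^{d+1}$ and $c\equiv o\pmod{\mathfrak n}$.

By Lemma \ref{lem:jacobian}, the matrix $J$ has an integral right inverse $J'$. The vector $o$ is a solution modulo $\mathfrak n$. If $c\equiv o\pmod{\mathfrak n}$ is a solution modulo $\mathfrak n^j$, then Taylor expansion shows that $c+J'(v-P(c))$ is a solution modulo $\mathfrak n^{j+1}$. As $\mathfrak n$ is nilpotent, this process ends with an exact solution $c$.

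Set $b_0=c_0\beta$ and $b_i=c_i\beta^i$ for $i\geq1$, and let $F=G_b$. By homogeneity,
\[t_i(F)=\beta^iP_i(c)=t_i+\alpha_i\beta^i\qquad(1\leq i\leq d).\]
For $i>d$, the element $t_i(F)$ has degree $-i$, so it lies in
\[\bigoplus_{j=0}^d\Lambda^{-j}\beta^{i-j}\subseteq\beta\Lambda[\beta],\]
while $t_i=0$ in $\Lambda$. Thus every $t_i(F)$ lies in $\Lambda[\beta]$ and is congruent to $t_i$ modulo $\beta$.
\end{proof}

\begin{rmk}\label{rmk:HS}
Suppose that the image of $a\in\LL^{-d}$ under the map $\LL^*\to\ZZ[b_0,\ldots,b_d]$ classifying $G_b$ is divisible by an integer $q$. Then so is its image in $\Lambda[\beta]$ under the map classifying $F$. Setting $\beta=0$ shows that $a$ is divisible by $q$. This is the Hattori--Stong theorem in its formulation by formal group laws.
\end{rmk}

\subsection{The associated graded ring}\label{sub:graded}

We record an elementary lemma which requires no flatness or finiteness assumption.

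\begin{lem}\label{lem:nakayama}
Let $N$ be a $\Lambda$-module, $Q$ an abelian group, and $f\colon N\to Q\otimes\Lambda$ a $\Lambda$-linear map. If the reduction $\bar f\colon N/\mm N\to Q$ is injective (respectively, bijective), then so is $f$.
\end{lem}

\begin{proof}
For each $i$, the composition
\[(N/\mm N)\otimes\Lambda^{-i}\longrightarrow\Lambda^{\leq-i}N/\Lambda^{<-i}N\longrightarrow Q\otimes\Lambda^{-i}\]
is $\bar f\otimes1$, and the first arrow is surjective. As $\Lambda^{-i}$ is a free abelian group, the composition is injective (respectively, bijective). Hence so is the second arrow. The filtration by the ideals $\Lambda^{\leq-i}$ is finite, and the lemma follows.
\end{proof}

Fix $F$ and $b$ as in Proposition \ref{prop:family}, and define graded $\Lambda[\beta]$-algebras
\[B=\mathrm h_F^*(X),\qquad C=K^0(X)\otimes\Lambda[\beta^{\pm1}].\]

\begin{prop}\label{prop:B}
We have $B/\beta B=\Omega^*(X)\otimes_{\LL^*}\Lambda$ and $B/\mm B=\CK^*(X)$. There is a natural map of graded $\Lambda[\beta]$-algebras $\rho\colon B\to C$ which induces an isomorphism $B[\beta^{-1}]\simeq C$ and reduces modulo $\mm$ to the map of Lemma \ref{lem:connective}. If $\gamma$ is injective, then so is $\rho$.
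\end{prop}

\begin{proof}
The two quotients are read off from the reductions of $F$, which are $F_U$ modulo $\beta$ and $F_\beta$ modulo $\mm$. The element $b_0$ is a unit of $\Lambda[\beta^{\pm1}]$. Lemma \ref{lem:twist} and Theorem \ref{theo:LM} therefore give
\[B[\beta^{-1}]=\mathrm h^*_{G_b}(X)\simeq\mathrm h^*_{x+y-b_0xy}(X)\simeq C.\]
This defines $\rho$. Modulo $\mm$ we have $\phi_b=x$ and $b_0=\beta$, so the reduction of $\rho$ is as stated. The last claim follows from Lemmas \ref{lem:connective} and \ref{lem:nakayama}.
\end{proof}

\begin{theo}\label{theo:graded}
Let $\mathcal F^j\subseteq K^0(X)\otimes\Lambda$ be the image of $\rho(B^j)$ under $\beta\mapsto1$. Then $\mathcal F$ is a natural, exhaustive, decreasing and multiplicative filtration, with $\mathcal F^j=0$ for $j>\dim X$. There is a natural surjection of graded rings
\[\Omega^*(X)\otimes_{\LL^*}\Lambda\longrightarrow\gr_{\mathcal F}\big(K^0(X)\otimes\Lambda\big).\]
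It is an isomorphism whenever $\gamma$ is injective, and in particular whenever $\CH^*(X)$ is torsion-free.
\end{theo}

\begin{proof}
The properties of $\mathcal F$ hold because $B$ is a graded ring which vanishes above degree $\dim X$, with $\beta B^{j+1}\subseteq B^j$ and $B[\beta^{-1}]\simeq C$. The surjections $B^j\to\mathcal F^j$ induce a surjection $B/\beta B\to\gr_{\mathcal F}$.

Setting $\beta=1$ is a bijection from each $C^j$ to $K^0(X)\otimes\Lambda$. If $\gamma$ is injective, Proposition \ref{prop:B} therefore shows that every map $B^j\to\mathcal F^j$ is bijective. Hence so is $B^j/\beta B^{j+1}\to\mathcal F^j/\mathcal F^{j+1}$.
\end{proof}

\section{Exceptional isomorphisms in algebraic cobordism}\label{sec:exceptional}

In Section \ref{sub:lifting} we lift to cobordism any exceptional isomorphism that respects the topological filtration. In Section \ref{sub:normalizing} we produce such an isomorphism from an abstract isomorphism of finite rings. Section \ref{sub:criterion} combines the two results. We abbreviate $A=\CH^*(X)$, $K=K^0(X)$, and $n=\dim X$.

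\subsection{Lifting a normalized isomorphism}\label{sub:lifting}

\begin{defn}
A ring isomorphism $s\colon A\to K$ is \textbf{normalized} if $s(A^j)\subseteq\Fil^j$ for all $j$ and the induced map $A\to\gr K$ is $\gamma$.
\end{defn}

If $s$ is normalized, then the surjectivity of $\gamma$ and descending induction give $\Fil^j=s(A^{\geq j})$. It follows that $\gamma$ is injective.

\begin{theo}\label{theo:lifting}
Let $s\colon A\to K$ be a normalized isomorphism. There is an isomorphism of graded $\LL^*$-algebras
\[\Theta\colon A\otimes\LL^*\longrightarrow\Omega^*(X)\]
which specializes to the identity of $A$ for the law $x+y$, and to $s$ for the law $x+y-xy$.
\end{theo}

\begin{proof}
We first work over $\Lambda=\Lambda_d$, for an arbitrary $d$. Identify the graded rings $A[\beta^{\pm1}]$ and $K[\beta^{\pm1}]$ by sending $a\in A^j$ to $s(a)\beta^{-j}$. By Lemma \ref{lem:connective}, this identifies $A[\beta]$ with $\CK^*(X)$. By Proposition \ref{prop:B}, we may regard $B$ as a subring of $C=A\otimes\Lambda[\beta^{\pm1}]$, and the inclusion reduces modulo $\mm$ to $A[\beta]\subseteq A[\beta^{\pm1}]$.

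Consider the subring $C_\infty=A\otimes\Lambda[\beta^{-1}]$ of $C$. The $\Lambda$-linear map
\[B\longrightarrow C/\beta^{-1}C_\infty\simeq A[\beta]\otimes\Lambda\]
is bijective modulo $\mm$, so it is bijective by Lemma \ref{lem:nakayama}. This gives the first of the decompositions
\[C=B\oplus\beta^{-1}C_\infty,\qquad C=\beta B\oplus C_\infty,\]
and multiplication by $\beta$ gives the second. Let $S=B\cap C_\infty$, which is a graded $\Lambda$-subalgebra of $C$. Intersecting the first decomposition with $C_\infty$ and the second with $B$, we find
\[C_\infty=S\oplus\beta^{-1}C_\infty,\qquad B=\beta B\oplus S.\]
The two quotient maps are therefore isomorphisms of graded $\Lambda$-algebras:
\[A\otimes\Lambda=C_\infty/\beta^{-1}C_\infty\xleftarrow{\ \sim\ }S\xrightarrow{\ \sim\ }B/\beta B=\Omega^*(X)\otimes_{\LL^*}\Lambda.\]
Call the resulting isomorphism $\Theta_d$. Every element of $S$ reduces modulo $\mm$ to an element of $A[\beta]\cap A[\beta^{-1}]=A$. Hence $\Theta_d$ reduces to the identity of $A$.

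Next we pass from $\Lambda_d$ to $\LL^*$. The kernel of $\Omega^*(X)\to\Omega^*(X)\otimes_{\LL^*}\Lambda_n$ lies in negative degrees. The restriction of $\Theta_n$ to $A$ therefore lifts uniquely to a graded ring homomorphism $A\to\Omega^*(X)$. Extend it $\LL^*$-linearly to $\Theta\colon A\otimes\LL^*\to\Omega^*(X)$. For every $d$, the endomorphism $\Theta_d^{-1}\circ(\Theta\otimes_{\LL^*}\Lambda_d)$ of $A\otimes\Lambda_d$ is the identity modulo $\mm$. By Lemma \ref{lem:nakayama} it is bijective. Thus $\Theta$ is bijective in degrees at least $n-d$. As $d$ is arbitrary, $\Theta$ is an isomorphism.

It remains to arrange that $\Theta$ specializes to $s$. Base change along $\LL^*\to\ZZ[\beta]$ turns $\Theta$ into a graded automorphism $g$ of $A[\beta]=\CK^*(X)$ which is the identity modulo $\beta$. The map $\LL^*\to\ZZ[\beta]$ has the section $\beta\mapsto-a_{1,1}$. Extend $g$ along this section to an automorphism $\tilde g$ of $A\otimes\LL^*$. Then $\Theta\circ\tilde g^{-1}$ has both required specializations.
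\end{proof}

\subsection{Normalizing an isomorphism}\label{sub:normalizing}

For the rest of this section, assume that $A$ is a finitely generated abelian group. Let $Y=\Hom(A\otimes A,A)$, and consider the Hochschild differential
\[\delta\colon\End(A)\to Y,\qquad(\delta f)(x,y)=f(xy)-f(x)y-xf(y).\]
Here $\Hom$ and $\End$ refer to additive maps. We grade these groups by the amount by which a map raises degree, so that $\delta$ is homogeneous.

\begin{defn}\label{defn:modulus}
Let $e$ be the least positive integer which annihilates the torsion subgroups of $A$ and of $\operatorname{coker}\delta$. Set $m=e^{n+1}$.
\end{defn}

We begin with the additive structure, where the argument is a form of Miyata's splitting criterion.

\begin{lem}\label{lem:additive}
If $K/mK\simeq A/mA$ as groups, then $\gamma$ is an isomorphism, and each $\Fil^{j+1}$ is a direct summand of $\Fil^j$.
\end{lem}

\begin{proof}
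Since $\gamma$ is surjective with finite kernel, $K$ is finitely generated of the same rank $r$ as $A$. Comparing the orders of $K/mK$ and $A/mA$ gives the first equality in
\[|A_\tors|=|K_\tors/mK_\tors|\leq|K_\tors|\leq|(\gr K)_\tors|=|A_\tors|/|\ker\gamma|.\]
Thus $\ker\gamma=0$ and $mK_\tors=0$. The hypothesis now reads $(\ZZ/m)^r\oplus K_\tors\simeq(\ZZ/m)^r\oplus A_\tors$, so $K\simeq A$ as groups.

For every $q\geq1$, the exact sequences
\[\Fil^{j+1}/q\longrightarrow\Fil^j/q\longrightarrow A^j/q\longrightarrow0\]
give $|K/q|\leq\prod_j|A^j/q|=|A/q|$. Equality holds, so all the left-hand maps are injective. Hence $\Fil^{j+1}$ is a pure subgroup of the finitely generated group $\Fil^j$, and is therefore a direct summand.
\end{proof}

Assume from now on that the conclusion of Lemma \ref{lem:additive} holds. Choose additive splittings, and use them and $\gamma$ to identify $K$ with $A$ as a filtered group. The product of $K$ becomes an element
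\[\mu=\mu_0+\mu_1+\cdots+\mu_n,\qquad\mu_i\in Y_i,\]
where $\mu_0$ is the product of $A$. For a commutative ring $R$, the $R$-linear automorphisms of $A\otimes R$ act on bilinear products by
\[(g\cdot\nu)(x,y)=g\,\nu(g^{-1}x,g^{-1}y).\]
We call $u$ \textbf{unipotent} if $u-1$ strictly raises degrees. A \textbf{splitting over $R$} is a unipotent $u$ with $u\cdot\mu_0=\mu$. A splitting over $\ZZ$ is precisely a normalized isomorphism. The inverse of the Chern character is a splitting over $\QQ$.

The first half of the next proof adapts the open orbit argument of \cite{BMRT} to Witt vectors.

\begin{lem}\label{lem:finite}
Let $q=p^N$ be a prime power. If $K/qK\simeq A/qA$ as rings, then there is a splitting over $\ZZ/q$.
\end{lem}

\begin{proof}
Let $k=\overline{\FF}_p$, and let $R=W_N(k)$ be the ring of Witt vectors of length $N$, with Frobenius $\sigma$. It is flat over $\ZZ/q$. We use Greenberg's construction \cite{Greenberg}. For a finite $\ZZ/q$-module $Q$, the module $Q\otimes R$ is a sum of modules $W_a(k)$. Witt coordinates make it an affine space over $k$, defined over $\FF_p$, whose $\sigma$-fixed points are $Q$. Multilinear maps between finite modules induce morphisms of these affine spaces, because Witt addition and multiplication are polynomial.

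Put $V=A\otimes R$. By flatness, the construction applies to $\End_R(V)$ and to the space $\mathcal Y$ of $R$-bilinear products on $V$. The group $\Gamma=\operatorname{Aut}_R(V)$, viewed as the variety of pairs of mutually inverse endomorphisms, is an affine algebraic group acting on $\mathcal Y$. By hypothesis, $\mu$ lies in the orbit $O$ of $\mu_0$.

We first find a splitting over $R$. Let $U\subseteq\Gamma$ consist of those $g$ for which
\[V=g(V^{\leq j})\oplus V^{>j}\quad\text{for all }j.\]
This says that the endomorphisms of the modules $V^{\leq j}$ obtained by applying $g$ and projecting are invertible. Invertibility is tested by determinants modulo $p$, so $U$ is an open neighborhood of the identity. The orbit map $\Gamma\to O$ is open \cite[Theorem 5.3.2]{Springer}. Hence $U\cdot\mu_0$ is an open neighborhood of $\mu_0$ in $O$.

For $z\in k^\times$, let $\lambda(z)\in\Gamma$ act on $V^j$ by $[z]^j$, where $[z]$ is the Teichm\"uller lift. The morphism
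\[\mathbb A^1\longrightarrow\mathcal Y,\qquad z\longmapsto\mu_0+[z]\mu_1+\cdots+[z]^n\mu_n,\]
takes the value $\mu_0$ at $0$ and the value $\lambda(z)\cdot\mu$ at $z\neq0$. Its image lies in $O$, so $\lambda(z)\cdot\mu\in U\cdot\mu_0$ for some $z\neq0$. Since $\lambda(z)^{-1}U=U$, we obtain $g\in U$ with $g\cdot\mu_0=\mu$.

Set $V_j=g(V^{\leq j})\cap V^{\geq j}$. As $g\in U$, projection is an isomorphism $V_j\to V^j$. Both filtrations $g(V^{\leq j})$ and $V^{\geq j}$ are multiplicative for $\mu$, so $\mu(V_i,V_j)\subseteq V_{i+j}$. The inverses of the projections therefore form a splitting $u$ over $R$.

To descend $u$, let $H$ be the algebraic group of unipotent automorphisms of $V$ fixing $\mu_0$. It is defined over $\FF_p$. It is connected, since for $h\in H$ the map $z\mapsto\lambda(z)h\lambda(z)^{-1}$ extends to a morphism $\mathbb A^1\to H$ sending $0$ to the identity. Now $\sigma(u)$ is also a splitting, so $u^{-1}\sigma(u)\in H$. Lang's theorem \cite[Theorem 4.4.17]{Springer} says that every element of $H$ has the form $h\sigma(h)^{-1}$. Choose $h$ with $u^{-1}\sigma(u)=h\sigma(h)^{-1}$. Then $uh$ is a splitting fixed by $\sigma$, and so it is defined over $\ZZ/q$.
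\end{proof}

\begin{lem}\label{lem:integral}
If there is a splitting over $\ZZ/m$, then there is one over $\ZZ$.
\end{lem}

\begin{proof}
We may assume $n\geq1$. We are free to replace $\mu$ by its translate under an integral unipotent automorphism, and our goal is to reach $\mu_0$. Each such translate still has a splitting over $\QQ$.

Write $A=A_\tors\oplus A'$ with $A'$ graded and free. Let $\bar u$ be a splitting modulo $e^{n+1}$. Its component $A_\tors\to A'/e^{n+1}A'$ vanishes modulo $e^n$, and its other components lift to $\ZZ$. Thus some integral unipotent $u$ agrees with $\bar u$ modulo $e^n$. After replacing $\mu$ by $u^{-1}\cdot\mu$, the difference $\mu-\mu_0$ takes values in $e^nA=e^nA'$. This establishes the case $i=1$ of the condition
\begin{equation}\label{eq:approx}
\mu\in\mu_0+e^{n+1-i}\,Y_{\geq i}.
\end{equation}

Suppose that \eqref{eq:approx} holds for some $i\leq n$. We claim that $\mu_i$ lies in the image of $\delta$ over $\QQ$. Take a rational splitting $w=1+w_j+w_{j+1}+\cdots$, written in homogeneous components with $j\geq1$. The degree $j$ component of $w\cdot\mu_0$ is $\delta w_j$. If $j<i$, this component vanishes, so $w_j$ is a derivation of $A_\QQ$. Then $\exp(-w_j)$ is a ring automorphism of $A_\QQ$, and $w\exp(-w_j)$ is a rational splitting with no components in degrees $1,\ldots,j$. Repeating this, we reach $j=i$, and then $\mu_i=\delta w_i$.

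Write $\mu_i=e^{n+1-i}\nu$ with $\nu\in Y_i$. By the claim, $\nu$ is torsion in $\operatorname{coker}\delta$. Hence $e\nu=\delta f$ for some $f\in\End(A)$ of degree $i$. Put $g=1-e^{n-i}f$. The product $g\cdot\mu$ agrees with $\mu$ in degrees less than $i$, and its degree $i$ component is
\[\mu_i-e^{n-i}\delta f=0.\]
It is also congruent to $\mu$ modulo $e^{n-i}Y$. So $g\cdot\mu$ satisfies \eqref{eq:approx} with $i+1$ in place of $i$. Since $Y_{\geq n+1}=0$, the process ends at $\mu_0$.
\end{proof}

\subsection{The criterion and its consequences}\label{sub:criterion}

\begin{theo}\label{theo:criterion}
Suppose that $\CH^*(X)$ is a finitely generated abelian group, and let $m$ be as in Definition \ref{defn:modulus}. The following are equivalent:
\begin{enumerate}
\item $\Omega^*(X)\simeq\CH^*(X)\otimes\LL^*$ as $\LL^*$-algebras;
\item $K^0(X)\simeq\CH^*(X)$ as rings;
\item $K^0(X)/m\simeq\CH^*(X)/m$ as rings.
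\end{enumerate}
When they hold, the isomorphism in (1) can be chosen to be graded.
\end{theo}

\begin{proof}
Specializing to the law $x+y-xy$ shows that (1) implies (2), as observed in \cite{GP}. Clearly (2) implies (3). Assume (3). Then Lemma \ref{lem:additive} applies, and Lemma \ref{lem:finite} gives a splitting modulo each prime power dividing $m$. By the Chinese remainder theorem there is a splitting over $\ZZ/m$. Lemma \ref{lem:integral} produces a normalized isomorphism, and Theorem \ref{theo:lifting} lifts it to a graded isomorphism as in (1).
\end{proof}

\begin{cor}\label{cor:examples}
Let $X$ be one of the following: a wonderful or augmented wonderful variety; the toric variety of the Bergman fan or augmented Bergman fan of a loopless matroid; a moduli space of stable pointed rational curves; or a type $B$ permutohedral variety. Then $\mathrm h^*(X)\simeq\CH^*(X)\otimes\mathrm h^*(\pt)$ for every free oriented cohomology theory $\mathrm h^*$.
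\end{cor}

\begin{proof}
These varieties have finitely generated Chow groups. They have exceptional isomorphisms by \cite[Theorems 1.2, 1.4 and 1.8]{LLPP} and \cite[Theorem C]{EFLS}. Apply Theorem \ref{theo:criterion} and extend scalars.
\end{proof}

The cases of wonderful varieties and Bergman fans are due to Gandhi and Partida, whose isomorphism is explicit. We use their explicit map in the next section.

\section{On the cobordism class of a matroid}\label{sec:matroid}

We now work over $\mathbb C$. Let $M$ be a loopless matroid of rank $r$ on $E=\{1,\ldots,n\}$. We define a push-forward for $M$ and compare it with the geometric one. The localization argument follows the method used for $K$-theory in \cite{BEST}.

The ring $\CH^*(X_M)$ has generators $x_G$ indexed by the non-empty flats. For $G\neq E$, the class $x_G$ is that of a toric divisor $D_G$, and $x_E$ is determined by $\sum_{G\ni i}x_G=0$ for any $i\in E$. Let $\mathcal L_G$ be the line bundle with Chow class $h_G=-\sum_{H\supseteq G}x_H$. By \cite[Section 4.3]{GP}, there is a graded $\LL^*$-algebra isomorphism
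\[\Phi\colon\CH^*(X_M)\otimes\LL^*\longrightarrow\Omega^*(X_M),\qquad h_G\longmapsto c_1(\mathcal L_G).\]
The degree map $\deg_M\colon\CH^{r-1}(X_M)\to\ZZ$ defines a perfect pairing on $\CH^*(X_M)$ \cite[Theorem 6.19]{AHK}. We extend it by zero to the other degrees, and then $\LL^*$-linearly.

The formal difference $x-_{F_U}y$ vanishes when $x=y$ and has linear term $x-y$. Hence
\[\omega(x,y)=\frac{x-y}{x-_{F_U}y}=1+a_{1,1}y+a_{1,2}xy+\cdots\]
is a power series over $\LL^*$, homogeneous of degree zero.

\begin{defn}
For $1\leq k\leq n$, let $y_k=-\sum_{|G|\geq k}x_G$, where the sum includes $G=E$. Put
\[\tau_M=\prod_{k=1}^{n-1}\omega(y_{k+1},y_k)\in\CH^*(X_M)\otimes\LL^*.\]
Define $\pi_M\colon\Omega^*(X_M)\to\LL^{*-(r-1)}$ by $\pi_M(\Phi(a))=\deg_M(a\,\tau_M)$. The \textbf{cobordism class of $M$} is $[M]=\deg_M(\tau_M)$.
\end{defn}

\begin{theo}\label{theo:matroid}
The pairing $(\xi,\eta)\mapsto\pi_M(\xi\eta)$ on $\Omega^*(X_M)$ is perfect over $\LL^*$. Suppose that $M$ is the matroid of a complex arrangement $\mathcal H$, and let $\iota\colon W_{\mathcal H}\hookrightarrow X_M$ and $\pi\colon W_{\mathcal H}\to\pt$ be the natural maps. Then $\pi_M=\pi_*\circ\iota^*$. In particular, $[W_{\mathcal H}\to\pt]=[M]$.
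\end{theo}

Since $\iota^*$ is an isomorphism \cite[Theorem 1.2]{GP}, this determines $\pi_*$ completely.

\begin{proof}
The pairing is perfect because the one defined by $\deg_M$ is perfect and $\tau_M$ is a unit.

For the comparison, it suffices to treat $\Phi(a)$ for a monomial $a=h_{G_1}\cdots h_{G_l}$. Let $X_E$ be the permutohedral variety, which belongs to the Boolean matroid on $E$ and contains $X_M$ as an open subset. Its classes $h_G$ and $y_k$ restrict to the classes of the same name on $X_M$. Write $\tau_E$ for the class $\tau$ of the Boolean matroid.

Let $T=(\mathbb C^\times)^n$, and let $\chi_i$ be the character by which $T$ acts on the coordinate function $w_i$ of $\mathbb C^n$. By \cite[Theorem 7.10]{BEST}, there is a $T$-equivariant quotient bundle $\mathcal Q$ of $\bigoplus_i\mathcal O_{X_E}\otimes\chi_i$, of rank $n-r$, and a section of $\mathcal Q$ whose zero scheme is $W_{\mathcal H}$. This scheme is smooth of codimension $n-r$, so its class is $c_{n-r}(\mathcal Q)$. The morphism from algebraic to complex cobordism is an isomorphism on a point \cite[Corollary 1.2.11]{LM}. The two quantities to be compared are therefore
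\begin{equation}\label{eq:two}
\int^{MU}_{X_E}c_{n-r}(\mathcal Q)\prod_jc_1(\mathcal L_{G_j})
\qquad\text{and}\qquad
\int^{H}_{X_E}c_{n-r}(\mathcal Q)\prod_jc_1(\mathcal L_{G_j})\cdot\tau_E.
\end{equation}
The first is a push-forward in complex cobordism, and the second is one in singular cohomology with coefficients in $\LL^*$.

The fixed points of $X_E$ correspond to the orderings $(\sigma_1,\ldots,\sigma_n)$ of $E$. At the fixed point $\sigma$, the ratios $w_{\sigma_k}/w_{\sigma_{k+1}}$ are local coordinates, and the $k$-th one cuts out $D_{\{\sigma_1,\ldots,\sigma_k\}}$. Thus the tangent characters are $\chi_{\sigma_{k+1}}\chi_{\sigma_k}^{-1}$. These are also the characters of the line bundles of these $n-1$ divisors, while the other toric divisors miss the point. The bundle $\mathcal L_E$ is the pullback of $\mathcal O_{\mathbb P^{n-1}}(1)$ and has character $\chi_{\sigma_n}$. By telescoping:
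\begin{itemize}
\item $\mathcal L_G$ has character $\chi_i$, where $i$ is the last element of $G$ in the ordering $\sigma$;
\item the line bundle with class $y_k$ has character $\chi_{\sigma_k}$.
\end{itemize}
The characters of $\mathcal Q$ at $\sigma$ form a subset of $\{\chi_1,\ldots,\chi_n\}$.

In either theory, write $z_i$ for the equivariant first Chern class of $\chi_i$. The equivariant class $c_{n-r}(\mathcal Q)\prod_jc_1(\mathcal L_{G_j})$ restricts at $\sigma$ to a monomial $m_\sigma(z)$, and it is the same monomial in both theories. The localization formula \cite{Quillen,AB} expresses an equivariant push-forward as the sum, over the fixed points, of the restrictions divided by the Euler classes of the tangent spaces. Hence the two quantities in \eqref{eq:two} are the constant terms of the power series
\[\sum_\sigma\frac{m_\sigma(z)}{\prod_k(z_{\sigma_{k+1}}-_{F_U}z_{\sigma_k})}
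\qquad\text{and}\qquad
\sum_\sigma\frac{m_\sigma(z)\prod_k\omega(z_{\sigma_{k+1}},z_{\sigma_k})}{\prod_k(z_{\sigma_{k+1}}-z_{\sigma_k})}\]
in $\LL^*[[z_1,\ldots,z_n]]$. By the definition of $\omega$, these sums agree term by term.
\end{proof}

\begin{egg}
For the Boolean matroid on three elements, $\deg_M(y_1y_2)=\deg_M(y_2y_3)=1$. Hence $[M]=a_{1,1}^2+2a_{1,2}$. Since $[\mathbb P^1]=-a_{1,1}$ and $[\mathbb P^2]=a_{1,1}^2-a_{1,2}$, this equals $3[\mathbb P^1]^2-2[\mathbb P^2]$, the class of the blow-up of $\mathbb P^2$ at three points.
\end{egg}

\begin{rmk}
For the law $x+y-xy$, the series $\omega(x,y)$ becomes $1-y$. We have $\prod_{k=1}^n(1-y_k)=1$, because its equivariant lift restricts to $\prod_i(1-z_i)$ at every fixed point. Since $y_n=h_E$, the class $\tau_M$ specializes to $1/(1-h_E)$. Theorem \ref{theo:matroid} thus recovers the Hirzebruch--Riemann--Roch-type formulas of \cite[Theorem D]{BEST} and, for $W_{\mathcal H}$, of \cite[Theorem 1.2]{LLPP}.
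\end{rmk}

\begin{thebibliography}{99}

\bibitem{AHK} K. Adiprasito, J. Huh and E. Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. 188 (2018).

\bibitem{AB} M. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984).

\bibitem{BMRT} M. Bate, B. Martin, G. R\"ohrle and R. Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{BEST} A. Berget, C. Eur, H. Spink and D. Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023).

\bibitem{Cheng} R. Cheng, \emph{On the tangent bundle and the divisor theory of a general matroid}, preprint (2025).

\bibitem{DL} S. Dai and M. Levine, \emph{Connective algebraic $K$-theory}, J. K-Theory 13 (2014).

\bibitem{DZ} A. Debnath and M. R. Zeng, \emph{Oriented cohomology rings of some moduli spaces via blowups}, arXiv:2604.14536.

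\bibitem{EB} B. Ellis-Bloor, \emph{Cobordism-valued intersection theory on $\overline{\mathcal M}_{0,n}$}, arXiv:2603.03829.

\bibitem{EFLS} C. Eur, A. Fink, M. Larson and H. Spink, \emph{Signed permutohedra, delta-matroids, and beyond}, Proc. Lond. Math. Soc. 128 (2024).

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GP} R. Gandhi and E. Partida, \emph{Algebraic cobordism rings of wonderful varieties and matroids}, arXiv:2606.12645.

\bibitem{Greenberg} M. J. Greenberg, \emph{Schemata over local rings}, Ann. of Math. 73 (1961).

\bibitem{Hattori} A. Hattori, \emph{Integral characteristic numbers for weakly almost complex manifolds}, Topology 5 (1966).

\bibitem{LLPP} M. Larson, S. Li, S. Payne and N. Proudfoot, \emph{$K$-rings of wonderful varieties and matroids}, Adv. Math. 441 (2024).

\bibitem{Lazard} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955).

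\bibitem{LM} M. Levine and F. Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem{LT} J. Lubin and J. Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France 94 (1966).

\bibitem{Miyata} T. Miyata, \emph{Note on direct summands of modules}, J. Math. Kyoto Univ. 7 (1967).

\bibitem{Quillen} D. Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971).

\bibitem{Saito} M. Saito, \emph{On the structure of Brieskorn lattice}, Ann. Inst. Fourier 39 (1989).

\bibitem{Springer} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem{Stong} R. E. Stong, \emph{Relations among characteristic numbers I}, Topology 4 (1965).

\bibitem{Vishik} A. Vishik, \emph{Stable and unstable operations in algebraic cobordism}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\end{thebibliography}

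\end{document}
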